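# Variants of Higher-Dimensional Automata without Normal Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-dimensional automata (HDAs) have several relaxations in which faces may be missing or may fail to be unique. Bazille, Dubut, Fahrenberg and Ziemiański have shown that cone HDAs, partial and relational HDAs (strict or not), and ST-automata and their generalizations all recognize the same languages. They have also shown that these are the rational languages and that deterministic partial HDAs suffice to recognize them.

We give a shorter proof of these results. It rests on two explicit constructions: a cone HDA whose cells are states and pairs of states of an arbitrary ST-automaton, and a subset construction for strict partial HDAs. No normal form for automata is needed, nor is the uniqueness of sparse step decompositions.

## 1 Introduction

The language theory of higher-dimensional automata, begun in [6], has produced a number of auxiliary models. HDAs with interfaces (iHDAs) are used in [7] to prove a Kleene theorem. In [4], partial HDAs (pHDAs) are defined as lax functors, and [1] studies HDAs through ST-automata, which read sequences of starters and terminators.

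In [2], Bazille, Dubut, Fahrenberg and Ziemiański compare these and further variants and find only two classes of languages. One is the known class of HDA and iHDA languages. The other is shared by all eight models of Figure 1. They characterize it by rational expressions and prove that pHDAs can be determinized.

$$
\text{cone HDA}\to\text{spHDA}\;
\begin{matrix}\nearrow\\ \searrow\end{matrix}\;
\begin{matrix}\text{pHDA}\\ \\ \text{srHDA}\end{matrix}\;
\begin{matrix}\searrow\\ \nearrow\end{matrix}\;
\text{rHDA}\to\text{STA}\to\text{gSTA}\to\text{PA}
$$

*Figure 1. The eight models and the easy translations between them.*

The difficult translation leads from ST-automata back to cone HDAs. In [2], silent transitions are removed and the automaton is brought into a *reduced* form in three stages, one of them an iterated elimination of transitions with a termination argument. The cone HDA is then obtained as a quotient of a sum of representable presheaves. Determinization is a separate development, which uses another normalization, uniqueness of sparse decompositions, a path splitting lemma, and a classification of paths.

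Two later papers are related. In [3], the authors prove Kleene and determinization theorems for automata on graph alphabets. These apply to ST-automata, but do not produce face maps. In [5], HDAs for subsumption-closed languages are built from actions of ipomsets on finite sets.

Here we reprove the three results of [2]: language equivalence (Theorem 5.4), the Kleene theorem (Theorem 6.1) and determinization (Theorem 7.3). We define the cone HDA directly from the reachability relation of the given automaton, which removes both the reduction and the quotient. We then determinize this *strict* pHDA instead of an arbitrary one. Since steps in a strict pHDA can be split as well as merged, the usual invariant of the subset construction [10] proves correctness.

Several ideas are taken from [2]: cone HDAs, the use of one cone for each start of events followed by a termination, and recording the most recently started events in the cells of the deterministic automaton. The proof of the Kleene theorem is classical and is included for completeness.

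## 2 Ipomsets

Fix a finite nonempty alphabet $\Sigma$. A *conclist* is a finite, totally ordered, $\Sigma$-labelled set. An *ipomset* $P$ is a finite $\Sigma$-labelled set equipped with

- a strict partial order $<$ (precedence),
- an acyclic relation $\dashrightarrow$ (event order) relating exactly the pairs of distinct $<$-incomparable elements, and
- a set $S_P$ of minimal elements and a set $T_P$ of maximal elements.

The *interfaces* $S_P$ and $T_P$ are conclists under $\dashrightarrow$. We identify isomorphic conclists and isomorphic ipomsets; the isomorphisms are unique. Precedence is always assumed to be an interval order, and $\mathsf{iPoms}$ denotes the set of ipomsets.

If $T_P=S_{P'}$, then the *gluing* $P*P'$ is the union of $P$ and $P'$ along this conclist, with every element of $P\setminus T_P$ made to precede every element of $P'\setminus S_{P'}$. Its interfaces are $S_P$ and $T_{P'}$. We say that $P$ is *subsumed* by $P'$ if some bijection $P\to P'$ respects labels and interfaces, reflects precedence, and preserves event order.

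An ipomset with empty precedence is an *iconclist*. It is written ${}_SU_T$, where $U$ is a conclist and $S,T\subseteq U$ are the interfaces. The *starters* are the iconclists ${}_A{\uparrow}U={}_{U\setminus A}U_U$, and the *terminators* are $U{\downarrow}_B={}_UU_{U\setminus B}$. The *identities* $\mathrm{id}_U={}_UU_U$ are exactly the iconclists which are both; all other starters and terminators are *proper*. We call an iconclist a *peak* if it is neither a starter nor a terminator.

We use two standard facts: gluing is associative with units $\mathrm{id}_U$, and every ipomset is a gluing of starters and terminators [8, Prop. 3.5]. The definition of gluing also gives

$$
\begin{gathered}
{}_{A'}{\uparrow}(U\setminus A)*{}_A{\uparrow}U={}_{A\cup A'}{\uparrow}U,\qquad
U{\downarrow}_B*(U\setminus B){\downarrow}_{B'}=U{\downarrow}_{B\cup B'},\\
{}_A{\uparrow}U*U{\downarrow}_B={}_{U\setminus A}U_{U\setminus B}.
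\end{gathered}\tag{1}
$$

## 3 The Models

We state the definitions of [2] in elementary terms. All automata are finite and come with sets $\bot$ and $\top$ of *initial* and *accepting* cells or states.

### 3.1 Relational and Partial HDAs

A *relational HDA* (rHDA) is a set $X$ of cells, each carrying a conclist $\mathrm{ev}(x)$, together with face relations. Write $X[U]$ for the set of cells carrying $U$. For disjoint $A,B\subseteq U$ there is a relation $\delta_{A,B}$ from $X[U]$ to $X[U\setminus(A\cup B)]$, and these satisfy

$$
\mathrm{id}\subseteq\delta_{\emptyset,\emptyset},\qquad
\delta_{A',B'}\,\delta_{A,B}\subseteq\delta_{A\cup A',B\cup B'}.\tag{2}
$$

*Lower* and *upper* faces are given by $\delta^0_A=\delta_{A,\emptyset}$ and $\delta^1_B=\delta_{\emptyset,B}$. They are *proper* if $A$, respectively $B$, is nonempty.

An rHDA is *partial* (a pHDA) if all $\delta_{A,B}$ are partial functions, and *strict* (an srHDA) if both inclusions in (2) are equalities. An spHDA is both strict and partial. An *HDA* is an spHDA whose face maps are total.

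### 3.2 Cone HDAs

In a *cone HDA*, every cell has an iconclist as its *type*. Writing $X[D]$ for the set of cells of type $D$, there are total maps

$$
\begin{aligned}
\delta^0_A&:X[{}_SU_T]\to X[{}_S(U\setminus A)_{U\setminus A}] &&\text{for }\emptyset\ne A\subseteq U\setminus S,\\
\delta^1_B&:X[{}_SU_T]\to X[{}_{U\setminus B}(U\setminus B)_T] &&\text{for }\emptyset\ne B\subseteq U\setminus T,
\end{aligned}\tag{3}
$$

subject to $\delta^0_{A'}\delta^0_A=\delta^0_{A\cup A'}$ and $\delta^1_{B'}\delta^1_B=\delta^1_{B\cup B'}$.

Thus a proper lower face has starter type and has no proper upper faces. Dually, a proper upper face has terminator type and has no proper lower faces. In particular there are no mixed composites, so these data are exactly a presheaf on the cone precubical category of [2].

### 3.3 P-Automata

A *P-automaton* (PA) is a directed multigraph in which each state $q$ is labelled by a conclist $\mu(q)$, and each transition from $p$ to $q$ by an ipomset $P$ with $S_P=\mu(p)$ and $T_P=\mu(q)$. It is a *gST-automaton* (gSTA) if all transition labels are iconclists, and an *ST-automaton* (STA) if they are all starters or terminators. Identity labels are allowed.

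### 3.4 Languages

A path in a P-automaton *recognizes* the gluing of its labels, and the constant path at $q$ recognizes $\mathrm{id}_{\mu(q)}$. A path from $\bot$ to $\top$ is *accepting*. The language $L(\mathcal A)$ consists of the ipomsets recognized by the accepting paths of $\mathcal A$.

An rHDA $X$ determines an ST-automaton $\mathsf{ST}(X)$ whose states are the cells of $X$, with $\mu=\mathrm{ev}$ and the same $\bot$ and $\top$. Its transitions, called *steps*, are

- $x\nearrow^Ay$ for $x\in\delta^0_A(y)$, labelled ${}_A{\uparrow}\mathrm{ev}(y)$, and
- $y\searrow_Bz$ for $z\in\delta^1_B(y)$, labelled $\mathrm{ev}(y){\downarrow}_B$.

The paths and the language of $X$ are those of $\mathsf{ST}(X)$. The paths and the language of a cone HDA are those of the spHDA described next.

## 4 Easy Translations

To view a cone HDA as an spHDA, put $\mathrm{ev}(x)=U$ for $x$ of type ${}_SU_T$, let $\delta_{\emptyset,\emptyset}=\mathrm{id}$, keep the maps (3), and leave all other faces undefined.

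We check that the second inclusion in (2) is an equality. If $A\cup A'$ and $B\cup B'$ are both nonempty, then neither side is defined anywhere. If $B\cup B'=\emptyset$, then on cells of type ${}_SU_T$ each side is defined precisely when $A\cup A'\subseteq U\setminus S$, and the two agree. The case $A\cup A'=\emptyset$ is dual.

The other arrows of Figure 1 are inclusions or the passage from $X$ to $\mathsf{ST}(X)$, so all arrows preserve languages.

Finally, every P-automaton has the same language as some ST-automaton. Write each label as a gluing of starters and terminators and subdivide its transition accordingly, using new states which are neither initial nor accepting.

## 5 Language Equivalence

It remains to turn an ST-automaton $\mathcal A$ into a cone HDA. Let $Q$ be its set of states, put $Q[U]=\mu^{-1}(U)$, and choose $d$ with $|\mu(q)|\le d$ for all $q$. Write $p\xrightarrow{P}q$ if some *path* from $p$ to $q$ recognizes $P$. We write $\bot\xrightarrow{P}q$ if this holds for some $p\in\bot$, and define $p\xrightarrow{P}\top$ likewise.

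For each iconclist $D={}_SU_T$ with $|U|\le d$, let

$$
X[D]=\begin{cases}
Q[S]&\text{if $D$ is a starter},\\
Q[T]&\text{if $D$ is a terminator},\\
\{(p,q)\mid p\xrightarrow{D}q\}&\text{if $D$ is a peak}.
\end{cases}
$$

Let $X$ be the disjoint union of these finitely many finite sets. We indicate the type of a cell by a subscript, as in $q_D$ or $(p,q)_D$. The first two clauses agree on identities, and we identify the cells of identity type with the states of $\mathcal A$.

*A proper lower face keeps the first state of a cell, and a proper upper face keeps the last.* Here a single state counts as both first and last, and the type of the face is prescribed by (3). The initial and accepting cells are

$$
\bot_X=\{q_D\mid D\text{ a terminator},\ \bot\xrightarrow{D}q\},\qquad
\top_X=\{q_D\mid D\text{ a starter},\ q\xrightarrow{D}\top\}.
$$

This defines a cone HDA. Indeed, if a cell of type ${}_SU_T$ has a proper lower face, then its type is a starter or a peak. Its first state therefore lies in $Q[S]$, as the type of the face requires. Both sides of $\delta^0_{A'}\delta^0_A=\delta^0_{A\cup A'}$ give this same state with the same type. Upper faces are dual.

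To compare the languages, we cut paths where they change direction.

**Lemma 5.1.** *Every path in an ST-automaton is a concatenation $\beta_0\alpha_1\beta_1\cdots\alpha_n\beta_n\alpha_{n+1}$, with $n\ge0$, such that all labels in the $\alpha_i$ are starters, all labels in the $\beta_i$ are terminators, and every piece other than $\beta_0$ and $\alpha_{n+1}$ contains a proper label.*

*Proof.* Choose $\beta_0$ as long as possible (it may be constant), then $\alpha_1$ as long as possible, and so on until the path is exhausted. Each piece after $\beta_0$ begins with a proper label, since otherwise its predecessor could be extended. If the last piece is a $\beta_n$, append a constant $\alpha_{n+1}$. ∎

A *chain* in $\mathcal A$ is a sequence

$$
\bot\xrightarrow{D_0}q_0\xrightarrow{D_1}q_1\;\cdots\xrightarrow{D_n}q_n\xrightarrow{D_{n+1}}\top\qquad(n\ge0)
$$

in which $D_0$ is a terminator, $D_1,\dots,D_n$ are peaks, and $D_{n+1}$ is a starter, all of size at most $d$. Its *value* is $D_0*\cdots*D_{n+1}$.

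**Lemma 5.2.** *$L(\mathcal A)$ is the set of values of chains.*

*Proof.* The paths witnessing a chain concatenate to an accepting path which recognizes its value. Conversely, cut an accepting path by Lemma 5.1. By (1), $\beta_0$ recognizes a terminator, each $\alpha_i\beta_i$ a peak, and $\alpha_{n+1}$ a starter. The underlying conclist of each is the label of a state, so it has size at most $d$. ∎

**Lemma 5.3.** *$L(X)$ is the set of values of chains.*

*Proof.* Cut an accepting path of $X$ by Lemma 5.1, and replace each piece by a single step using (1) and (2). This shows that $L(X)$ consists of the ipomsets recognized by accepting paths of the form

$$
x\searrow_{B_0}q_0\nearrow^{A_1}y_1\searrow_{B_1}q_1\;\cdots\nearrow^{A_n}y_n\searrow_{B_n}q_n\nearrow^{A_{n+1}}z,\tag{4}
$$

where only $B_0$ and $A_{n+1}$ may be empty.

Consider such a path. Each cell $q_i$ is a proper upper face or is initial, so its type is a terminator. It is also a proper lower face or is accepting, so its type is a starter. Hence $q_i$ has identity type: it is a state of $\mathcal A$.

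Let $D_i={}_SU_T$ be the type of $y_i$. Since the faces $q_{i-1}$ and $q_i$ have identity type, (3) forces $A_i=U\setminus S$ and $B_i=U\setminus T$. So $D_i$ is a peak, and by (1) the two steps through $y_i$ together recognize $D_i$. The definition of faces gives $y_i=(q_{i-1},q_i)_{D_i}$, whence $q_{i-1}\xrightarrow{D_i}q_i$.

Similarly, if $D_0={}_UU_T$ is the type of $x$, then $B_0=U\setminus T$ and $x=(q_0)_{D_0}$. This includes the case $B_0=\emptyset$, in which $x=q_0$. So the first step recognizes $D_0$, and $\bot\xrightarrow{D_0}q_0$ because $x$ is initial. Dually, $z=(q_n)_{D_{n+1}}$, where $D_{n+1}$ is the label of the last step, and $q_n\xrightarrow{D_{n+1}}\top$. We have found a chain whose value is the ipomset recognized by (4).

Conversely, given a chain, the cells $x=(q_0)_{D_0}$, $y_i=(q_{i-1},q_i)_{D_i}$ and $z=(q_n)_{D_{n+1}}$ exist, $x$ is initial, and $z$ is accepting. With the $A_i$ and $B_i$ as above, they form a path (4) which recognizes the value of the chain. ∎

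Thus $L(X)=L(\mathcal A)$. Together with Section 4 this proves the main result.

**Theorem 5.4.** *Cone HDAs, spHDAs, pHDAs, srHDAs, rHDAs, ST-automata, gST-automata and P-automata all recognize the same class of languages.*

For the two remaining variants we quote, as [2] does, the earlier result that HDAs and iHDAs recognize the same languages and that these are closed under subsumption [6, 7]. It is not used elsewhere in this paper.

Every HDA is an spHDA, so their class is contained in that of Theorem 5.4. The containment is proper. For $a\in\Sigma$, a P-automaton with one transition recognizes the language whose only element consists of two concurrent $a$-events with empty interfaces. This language omits the subsumed word $aa$. Hence the ten variants define exactly two classes of languages.

## 6 A Kleene Theorem

The *basic* languages are $\emptyset$ and the sets $\{P\}$ with $P$ a starter or terminator. A language is *rational* if it can be obtained from basic ones by finitely many applications of

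$$
L\cup M,\qquad LM=\{P*P'\mid P\in L,\ P'\in M,\ T_P=S_{P'}\},\qquad L^+=\bigcup_{n\ge1}L^n.
$$

Since Theorem 5.4 applies to arbitrary ST-automata, the classical constructions [9, 11] can be used as they stand; compare [2, 3].

**Theorem 6.1.** *The languages of pHDAs are exactly the rational languages.*

*Proof.* By Theorem 5.4 it suffices to prove this for ST-automata.

Basic languages need at most two states and one transition, and unions are recognized by disjoint unions of automata. To *link* two states with the same label $U$ is to add a transition labelled $\mathrm{id}_U$ from the first to the second.

For $L(\mathcal A)L(\mathcal B)$, take the disjoint union and link each accepting state of $\mathcal A$ to each equally labelled initial state of $\mathcal B$. Use the initial states of $\mathcal A$ and the accepting states of $\mathcal B$. For $L(\mathcal A)^+$, link each accepting state of $\mathcal A$ to each of its equally labelled initial states. Cutting at the links identifies the new accepting paths with gluable pairs, respectively nonempty gluable sequences, of old accepting paths. So every rational language is recognized.

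Conversely, number the states of an ST-automaton $1,\dots,m$. Let $R^k_{pq}$ be the set of ipomsets recognized by nonconstant paths from $p$ to $q$ whose inner states are at most $k$. Each $R^0_{pq}$ is a finite union of basic languages, and cutting at the inner visits to $k$ gives

$$
R^k_{pq}=R^{k-1}_{pq}\cup R^{k-1}_{pk}\bigl(\{\mathrm{id}_{\mu(k)}\}\cup(R^{k-1}_{kk})^+\bigr)R^{k-1}_{kq}.
$$

By induction, all $R^k_{pq}$ are rational. The language of the automaton is the union of the $R^m_{pq}$ for $p\in\bot$, $q\in\top$ and the $\{\mathrm{id}_{\mu(q)}\}$ for $q\in\bot\cap\top$. ∎

## 7 Determinization

Following [2], a pHDA $Y$ is *deterministic* if each $Y[U]$ contains at most one initial cell and each partial function $\delta^0_C:Y[U]\to Y[U\setminus C]$ is injective.

By Theorem 5.4 it suffices to determinize a *strict* pHDA $X$. Choose $d$ with $|\mathrm{ev}(x)|\le d$ for all cells $x$. For a starter or terminator $P$ and $K\subseteq X[S_P]$, let $K\cdot P$ be the set of cells reached from $K$ by one step labelled $P$. This is a preimage under a lower face map or an image under an upper face map. Hence strictness and (1) give

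$$
K\cdot\mathrm{id}_U=K,\qquad (K\cdot P)\cdot P'=K\cdot(P*P')\tag{5}
$$

whenever the interfaces match and $P,P'$ are both starters or both terminators.

We define $Y$ as follows.

- For $|U|\le d$, the cells in $Y[U]$ are the triples $y=(K,A,U)$ with $A\subseteq U$ and $K\subseteq X[U\setminus A]$. There are no other cells. The *content* of $y$ is $c(y)=K\cdot{}_A{\uparrow}U\subseteq X[U]$.
- $\delta^0_C(y)=(K,A\setminus C,U\setminus C)$ if $C\subseteq A$, and is undefined otherwise.
- $\delta^1_B(y)=(c(y)\cdot U{\downarrow}_B,\ \emptyset,\ U\setminus B)$ if $B\ne\emptyset$, and $\delta^1_\emptyset(y)=y$.
- $\delta_{C,B}=\delta^1_B\,\delta^0_C$ for disjoint $C,B\subseteq U$.
- The initial cell of $Y[U]$ is $(\bot_X\cap X[U],\emptyset,U)$, and $y$ is accepting iff $c(y)$ meets $\top_X$.

That is, a cell remembers the set $K$ reached after the last termination and the events $A$ started since then.

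**Lemma 7.1.** *$Y$ is a deterministic pHDA.*

*Proof.* Clearly $Y$ is finite, $\delta_{\emptyset,\emptyset}=\mathrm{id}$, and $\delta^0_{C'}\delta^0_C=\delta^0_{C\cup C'}$. By (5), also $\delta^1_{B'}\delta^1_B=\delta^1_{B\cup B'}$. Now consider

$$
\delta_{C',B'}\,\delta_{C,B}=\delta^1_{B'}\,\delta^0_{C'}\,\delta^1_B\,\delta^0_C.
$$

If $B$ and $C'$ are both nonempty, this is nowhere defined, because proper upper faces have second component $\emptyset$. Otherwise one of the two middle maps is the identity, and the composite equals $\delta_{C\cup C',B\cup B'}$. This proves (2).

There is at most one initial cell per conclist. For $C\subseteq U$ and $|U|\le d$, the unique cell which $\delta^0_C$ sends to $(K,A,U\setminus C)$ is $(K,A\cup C,U)$. ∎

**Lemma 7.2.** *$L(Y)=L(X)$.*

*Proof.* Let $y\in Y$, and let $P$ be a starter or terminator of size at most $d$ with $S_P=\mathrm{ev}(y)$. We claim that exactly one cell $z$ is reached from $y$ by a step labelled $P$, and that

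$$
c(z)=c(y)\cdot P.
$$

For a proper terminator this follows from the definition of $\delta^1_B$. For $P={}_C{\uparrow}U$ and $y=(K,A,U\setminus C)$, we have just seen that $z=(K,A\cup C,U)$. By (5),

$$
c(z)=K\cdot{}_{A\cup C}{\uparrow}U=\bigl(K\cdot{}_A{\uparrow}(U\setminus C)\bigr)\cdot{}_C{\uparrow}U=c(y)\cdot P.
$$

Now let $|U|\le d$, and let $P_1,\dots,P_n$, with $n\ge0$, be a gluable sequence of starters and terminators of size at most $d$ which begins at $U$. Every path in $X$ or $Y$ reads such a sequence. By the claim, the sequence leads from the initial cell of $Y[U]$ to a unique cell $z$, and

$$
c(z)=\bigl(\cdots\bigl((\bot_X\cap X[U])\cdot P_1\bigr)\cdots\bigr)\cdot P_n.
$$

This is the set of cells to which the same sequence leads from the initial cells in $X[U]$. Since $z$ is accepting iff $c(z)$ meets $\top_X$, the two automata accept the same sequences and therefore the same ipomsets. ∎

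Lemmas 7.1 and 7.2 give the last result.

**Theorem 7.3.** *Every pHDA has the same language as a deterministic pHDA.*

## 8 Conclusion

We have reproved that the eight models of Figure 1, rational expressions, and deterministic pHDAs describe one class of languages, which properly contains that of HDAs and iHDAs.

Two observations account for the shorter proof. First, wherever a path in a cone HDA turns from terminating events to starting them, it passes through a cell of identity type. One may take the states of the given automaton as these cells and let reachability supply everything between them. Second, the resulting automaton is strict, and strictness yields the law (5) which makes the subset construction respect faces. Determinization thus becomes a short consequence of language equivalence.

## References

[1] A. Amrane, H. Bazille, E. Clement, U. Fahrenberg, K. Ziemiański. Presenting interval pomsets with interfaces. In *RAMiCS*, 2024. arXiv:2403.16626.

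[2] H. Bazille, J. Dubut, U. Fahrenberg, K. Ziemiański. Variants of higher-dimensional automata. arXiv:2601.17537, 2026.

[3] H. Bazille, U. Fahrenberg. Automata on graph alphabets. arXiv:2602.10036, 2026.

[4] J. Dubut. Trees in partial higher dimensional automata. In *FoSSaCS*, 2019. arXiv:1804.10894.

[5] E. Erlich, J. Ledent, K. Ziemiański. Algebraic characterization of FO-definable languages of higher-dimensional automata. arXiv:2605.25253, 2026.

[6] U. Fahrenberg, C. Johansen, G. Struth, K. Ziemiański. Languages of higher-dimensional automata. *Mathematical Structures in Computer Science*, 31(5), 2021.

[7] U. Fahrenberg, C. Johansen, G. Struth, K. Ziemiański. Kleene theorem for higher-dimensional automata. *Logical Methods in Computer Science*, 20(4), 2024.

[8] U. Fahrenberg, K. Ziemiański. Myhill-Nerode theorem for higher-dimensional automata. *Fundamenta Informaticae*, 192(3–4):219–259, 2024.

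[9] R. McNaughton, H. Yamada. Regular expressions and state graphs for automata. *IRE Transactions on Electronic Computers*, EC-9(1):39–47, 1960.

[10] M. O. Rabin, D. Scott. Finite automata and their decision problems. *IBM Journal of Research and Development*, 3(2):114–125, 1959.

[11] K. Thompson. Regular expression search algorithm. *Communications of the ACM*, 11(6):419–422, 1968.
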